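\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\tr{\mathrm{tr}}
\def\HS{\mathrm{HS}}
\def\bR{\mathbb{R}}
\def\cN{\mathcal{N}}
\def\cH{\mathcal{H}}

\title{A short derivation of Hartree-Fock dynamics \\
for fermions with Coulomb interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Porta, Rademacher, Saffirio and Schlein derived the time-dependent Hartree-Fock
equation for fermions with Coulomb interaction in the mean field and
semiclassical regime, assuming commutator bounds on its solution. We give a
short proof of their theorem, based on writing the Coulomb potential as an
integral of resolvents of $|x|^2$. The proof needs less integrability and loses
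no power of $N$ in the rate beyond the limiting exponents of their result. In an
independent appendix we show that one exponent in the original trace norm
estimate has to be corrected, and that the corrected exponent is sharp.
\end{abstract}

\section{Introduction}

Consider $N$ fermions in $\bR^3$ repelling each other through the Coulomb
potential $V(x) = 1/|x|$. In the mean field regime, a normalized antisymmetric
wave function $\psi_N \in L^2_a(\bR^{3N})$ evolves into
$\psi_{N,t} = e^{-iH_N t/\eps}\psi_N$, where
\begin{equation}\label{eq:H}
H_N = \sum_{j=1}^N -\eps^2 \Delta_{x_j} + \frac1N \sum_{i<j} V(x_i - x_j),
\qquad \eps = N^{-1/3}.
\end{equation}
We write $\gamma_{N,t} = N \, \tr_{2,\dots,N} |\psi_{N,t}\rangle\langle\psi_{N,t}|$
for the one-particle reduced density. If $\gamma_{N,0}$ is close to an orthogonal
projection $\omega_N$ of rank $N$, that is, to the reduced density of a Slater
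determinant, one expects $\gamma_{N,t}$ to stay close to the solution of the
Hartree-Fock equation
\begin{equation}\label{eq:HF}
i\eps\partial_t \omega_{N,t} = [h_t, \omega_{N,t}], \qquad
h_t = -\eps^2\Delta + \frac1N \left( V * \rho_t - X_t \right),
\end{equation}
with $\omega_{N,0} = \omega_N$. Here $\rho_t(x) = \omega_{N,t}(x;x)$, and $X_t$
has the kernel $V(x-y)\,\omega_{N,t}(x;y)$.

For regular potentials this was proved in \cite{EESY} (analytic interactions,
short times) and in \cite{BPS} (all times); another proof was given in
\cite{PP}. For the Coulomb potential, the result of \cite{BBPPT} covers, in the
present scaling, times of order $\eps$. Times of order one were reached by
Porta, Rademacher, Saffirio and Schlein \cite{PRSS}, under an assumption on the
commutators $[x_i,\omega_{N,t}]$. Their proof was adapted to inverse power laws
in \cite{S}. For mixed states with singular interactions, see \cite{CLS}.

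The purpose of this note is to give a simpler proof of the main theorem of
\cite{PRSS}, in the following form. For a trace class operator $J$ with
$|J| = \sum_k \mu_k |\varphi_k\rangle\langle\varphi_k|$, we denote by
$\rho_{|J|} = \sum_k \mu_k |\varphi_k|^2$ the density of $|J|$.

\begin{theorem}\label{thm:main}
Let $\omega_N$ be a sequence of orthogonal projections of rank $N$ on
$L^2(\bR^3)$ with $\tr\,(-\eps^2\Delta)\,\omega_N \le CN$. Suppose that, for
some $T>0$ and $p>3$, the solution of \eqref{eq:HF} satisfies
\begin{equation}\label{eq:ass}
\sup_{t\in[0;T]} \sum_{i=1}^3 \left[ \|\rho_{|[x_i,\omega_{N,t}]|}\|_1
+ \|\rho_{|[x_i,\omega_{N,t}]|}\|_p \right] \le CN\eps .
\end{equation}
Let $\psi_N \in L^2_a(\bR^{3N})$ be normalized, with
$\tr\,|\gamma_{N,0}-\omega_N| \le CN^\alpha$ for some $0\le\alpha<1$. Then, with
a constant independent of $N$,
\begin{align}
\sup_{t\in[0;T]} \|\gamma_{N,t}-\omega_{N,t}\|_\HS
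&\le C\left[ N^{\alpha/2} + N^{5/12} \right], \label{eq:HS}\\
\sup_{t\in[0;T]} \tr\,|\gamma_{N,t}-\omega_{N,t}|
&\le C\left[ N^{(1+\alpha)/2} + N^{11/12} \right]. \label{eq:tr}
\end{align}
\end{theorem}

As in \cite{PRSS}, the result is conditional on \eqref{eq:ass}. Theorem 1.1 of
\cite{PRSS} assumes $p>5$ and states, for every $\delta>0$, the bounds
$C[N^{\alpha/2}+N^{5/12+\delta}]$ and $C[N^\alpha+N^{11/12+\delta}]$. The first
follows from \eqref{eq:HS} for all $\alpha$. The second follows from
\eqref{eq:tr} for $\alpha\le5/6$.

For $5/6<\alpha<1$ we do not prove the second bound as printed, because it is
not correct. The argument in \cite{PRSS} also yields $N^{(1+\alpha)/2}$ in place
of $N^\alpha$, and this is the exponent that appears in \cite[Theorem 1.1]{S}.
The next proposition shows that the printed bound fails in this whole range, for
every sequence $\omega_N$ satisfying the hypotheses.

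\begin{proposition}\label{prop:sharp}
Let $\omega_N$ be orthogonal projections of rank $N$ with
$\tr\,(-\eps^2\Delta)\,\omega_N\le CN$, and let $5/6<\alpha<1$. There are
constants $c,C>0$, times $0<t_N\to0$ and normalized
$\psi_N\in L^2_a(\bR^{3N})$ such that, for large $N$,
\[ \tr\,|\gamma_{N,0}-\omega_N|\le CN^\alpha, \qquad
\tr\,|\gamma_{N,t_N}-\omega_{N,t_N}|\ge cN^{(1+\alpha)/2}. \]
\end{proposition}

Proposition \ref{prop:sharp} is proved in the appendix. It plays no role in the
proof of Theorem \ref{thm:main}, which is contained in Sections \ref{sec:exc}
and \ref{sec:growth}.

Let us describe the simplification. In \cite{PRSS}, the potential is decomposed
into products of Gaussians, a smooth form of the formula of Fefferman and de la
Llave \cite{FL}. Commutators with Gaussians are then estimated through a Duhamel
formula, the Hardy-Littlewood maximal function and interpolation, and all terms
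are summed over positions and scales. We use instead the functions
$W_s(x)=(s^2+|x|^2)^{-1}$, for which
\begin{equation}\label{eq:V}
V = \frac2\pi\int_0^\infty ds\,W_s
= \frac2\pi\int_0^{2\kappa} ds\,W_s + \frac1{\pi^3}\,W_\kappa * W_\kappa
\qquad\text{for all }\kappa>0 .
\end{equation}
Since $W_s$ is a resolvent of $|x|^2$, its commutator with $\omega_{N,t}$ is
given in terms of $[x_i,\omega_{N,t}]$ by an algebraic identity, and one
Cauchy-Schwarz inequality bounds its trace norm. The first formula in
\eqref{eq:V} then takes care of two of the three error terms at once. The second
takes care of the remaining term, because it writes the entire long range part
of $V$ as a single convolution square. We also need no particle-hole
transformation and no fluctuation dynamics, and we derive the error terms in a
few lines instead of quoting them from \cite{BPS}.

Several ideas come from earlier work. The Gronwall argument for the number of
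excitations, with its three error terms, is that of \cite{BPS,PRSS}. Running it
directly on the $N$-particle wave function follows \cite{P,PP,BBPPT}. Splitting
the third term at the length $\eps^{1/2}$, and using the Lieb-Thirring
inequality for its short range part, is taken from \cite{PRSS}. Schatten norm
bounds on the commutator with the full Coulomb potential, with the threshold
$p>3$, were obtained in \cite{LS}. No estimate from these papers is used below.

\section{The Number of Excitations}\label{sec:exc}

We first fix some notation. For $f\in L^2(\bR^3)$, the annihilation operator
acts on $\psi \in L^2_a(\bR^{3k})$ by
$a(f)\psi=\sqrt k\int dx\,\overline{f(x)}\,\psi(x,\cdot)$, and $a^*(f)$ is its
adjoint. They obey the canonical anticommutation relations
\[ \{a(f),a^*(g)\}=\langle f,g\rangle, \qquad \{a(f),a(g)\}=0, \]
so that $\|a(f)\|\le\|f\|_2$ and $0\le\gamma_{N,t}\le1$. If $J$ is a
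one-particle operator, $J^{(i)}$ is its action on the $i$-th particle, and
$d\Gamma(J)=\sum_i J^{(i)}$. Since $d\Gamma(|f\rangle\langle g|)=a^*(f)a(g)$,
the singular value decomposition of a trace class operator $J$ gives
\begin{equation}\label{eq:dG}
\begin{gathered}
\|d\Gamma(J)\|\le\|J\|_\tr, \\
[d\Gamma(J),a^*(f)]=a^*(Jf), \qquad [d\Gamma(J),a(f)]=-a(J^*f).
\end{gathered}
\end{equation}

Besides the inequalities of Hardy, H\"older and Young, we rely on two classical
results. The first is the Lieb-Thirring inequality \cite{LT}: if
$0\le\gamma\le1$ is an operator on $L^2(\bR^3)$ with density $\rho_\gamma$, then
\begin{equation}\label{eq:LT}
\|\rho_\gamma\|_{5/3}^{5/3}\le C\,\tr\,(-\Delta)\gamma .
\end{equation}
The second is the well-posedness of \eqref{eq:HF} for projections of rank $N$
with finite kinetic energy \cite{CG,BDF}. The solution is global, it projects
onto $N$ orthonormal orbitals in $C(\bR;H^1)\cap C^1(\bR;H^{-1})$, and it
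conserves the energy
\[ \mathcal{E}(\omega_{N,t})=\tr\,(-\eps^2\Delta)\,\omega_{N,t}
+\frac1{2N}\int dxdy\,V(x-y)
\left[\rho_t(x)\rho_t(y)-|\omega_{N,t}(x;y)|^2\right]. \]

The expected number of particles outside the Slater determinant is
\[ n(t)=\tr\,(1-\omega_{N,t})\gamma_{N,t}
=N-\langle\psi_{N,t},d\Gamma(\omega_{N,t})\psi_{N,t}\rangle . \]
Theorem \ref{thm:main} reduces to the following bound on its growth.

\begin{proposition}\label{prop:n}
Let $\omega_N$ satisfy the assumptions of Theorem \ref{thm:main}. There is $C>0$
such that, for all $N$ and all normalized $\psi_N\in L^2_a(\bR^{3N})$,
\[ \sup_{t\in[0;T]}n(t)\le C\left[n(0)+N^{5/6}\right]. \]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $n(0)=\tr\,(1-\omega_N)(\gamma_{N,0}-\omega_N)\le CN^\alpha$. Put
$D=\gamma_{N,t}-\omega_{N,t}$. Since $\tr\,\gamma_{N,t}^2\le N$,
\[ \|D\|_\HS^2\le2N-2\,\tr\,\omega_{N,t}\gamma_{N,t}=2n(t), \]
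and \eqref{eq:HS} follows from Proposition \ref{prop:n}. For \eqref{eq:tr} we
use the fermionic version of an observation of Seiringer recorded in \cite{RS}.
The operator $D$ is non-negative on the kernel of $\omega_{N,t}$, so it has at
most $N$ negative eigenvalues. As $\tr\,D=0$, we get
$\tr\,|D|=2\,\tr\,D_-\le2\sqrt N\,\|D\|_\HS$.
\end{proof}

\section{Growth of the Number of Excitations}\label{sec:growth}

In this section we prove Proposition \ref{prop:n}. Both sides of the claim are
continuous in $\psi_N$, so we may assume $\psi_N\in H^2(\bR^{3N})$. Together
with the regularity of the orbitals, this makes $n(t)$ continuously
differentiable. We fix $t\in[0;T]$, drop the indices $N$ and $t$, and set
$u=1-\omega$. For a potential $W$ we write $W_y$ for multiplication by
$W(\cdot-y)$. Constants do not depend on $N$, $t$ or $\psi$.

We will need the a priori bound
\begin{equation}\label{eq:rho}
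\|\rho\|_{5/3}\le CN .
\end{equation}
At time zero it follows from \eqref{eq:LT}. Since $V\in L^{5/2}+L^\infty$, this
gives $\|V*\rho_0\|_\infty\le CN$ and hence $\mathcal{E}(\omega_N)\le CN$. The
interaction energy is non-negative, so the kinetic energy stays below $CN$, and
\eqref{eq:LT} yields \eqref{eq:rho} at all times.

Next we compute the derivative of $n$. The kinetic energy cancels in
$H_N-d\Gamma(h)$, and $[\omega,J]=\omega Ju-uJ\omega$ for every $J$. Therefore
\begin{equation}\label{eq:dn}
\eps\,\dot n=i\langle\psi,[d\Gamma(\omega),H_N-d\Gamma(h)]\psi\rangle
=\frac2N\,\mathrm{Im}\,\langle\psi,Z\psi\rangle,
\end{equation}
where
\begin{equation}\label{eq:Z}
Z=\sum_{i\ne j}u^{(i)}V(x_i-x_j)\,\omega^{(i)}
-d\Gamma\big(u(V*\rho-X)\omega\big).
\end{equation}
For $P\in\{u,\omega\}$ and almost every $y$, let
$a(P_y)\psi=\sqrt N\,(P^{(1)}\psi)(y,\cdot)$. For $P=\omega$ this is the
annihilation operator of the function $\omega_y=\omega(\cdot\,;y)$, which
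satisfies $\|\omega_y\|_2^2=\rho(y)$. Thus
\begin{equation}\label{eq:count}
\int dy\,\|a(u_y)\psi\|^2=n, \qquad
\int dy\,\|a^*(\omega_y)\psi\|^2
=\int dy\left[\rho(y)-\|a(\omega_y)\psi\|^2\right]=n .
\end{equation}
Calling $y$ the position of the $j$-th particle, we find for
$P,Q\in\{u,\omega\}$ that
\begin{equation}\label{eq:PQ}
\begin{split}
\sum_{i\ne j}\langle\psi,P^{(j)}u^{(i)}&W(x_i-x_j)\,\omega^{(i)}Q^{(j)}\psi\rangle\\
&=\int dy\,\langle a(P_y)\psi,d\Gamma(uW_y\omega)\,a(Q_y)\psi\rangle .
\end{split}
\end{equation}

Inserting $1=u^{(j)}+\omega^{(j)}$ on both sides, we split the sum in
\eqref{eq:Z} into four terms of the form \eqref{eq:PQ}, with $W=V$. The term
$(P,Q)=(\omega,u)$ is real, as one sees by exchanging $i$ and $j$. For the term
$(\omega,\omega)$, set $A_y=uV_y\omega$ and $B_y=d\Gamma(A_y)$. Since
$A_y^*\omega_y=0$, \eqref{eq:dG} and the anticommutation relations give
\[ a^*(\omega_y)B_y\,a(\omega_y)+a(\omega_y)B_y\,a^*(\omega_y)
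=\rho(y)B_y-a^*(A_y\omega_y)\,a(\omega_y). \]
The right side integrates to $d\Gamma(u(V*\rho-X)\omega)$, because
$\int dy\,\rho(y)V_y=V*\rho$ and
$\int dy\,|V_y\omega_y\rangle\langle\omega_y|=X\omega$. This cancels the last
term in \eqref{eq:Z}. We are left with
$\mathrm{Im}\,\langle\psi,Z\psi\rangle
=\mathrm{Im}\,(\mathrm{I}+\mathrm{II}+\mathrm{III})$, where
\[ \begin{split}
\mathrm{I}&=\int dy\,\langle a(u_y)\psi,B_y\,a(u_y)\psi\rangle,\\
\mathrm{II}&=-\int dy\,\langle a^*(\omega_y)\psi,B_y\,a^*(\omega_y)\psi\rangle,\\
\mathrm{III}&=\sum_{i\ne j}\langle\psi,
u^{(i)}u^{(j)}V(x_i-x_j)\,\omega^{(i)}\omega^{(j)}\psi\rangle .
\end{split} \]

We estimate these terms with the help of \eqref{eq:V}. The first equality there
is elementary. For the second, note that
$W_s(x)=\int dk\,e^{ik\cdot x}e^{-s|k|}/(4\pi|k|)$, and hence
\[ (W_\kappa*W_\kappa)(x)
=\frac\pi2\int dk\,e^{ik\cdot x}\,\frac{e^{-2\kappa|k|}}{|k|^2}
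=2\pi^2\int_{2\kappa}^\infty ds\,W_s(x). \]
Assumption \eqref{eq:ass} enters only through the next lemma, which we prove at
the end of the section.

\begin{lemma}\label{lm:b}
The functions $b_s(y)=\|uW_{s,y}\,\omega\|_\tr$, defined for $s>0$, satisfy
\[ \int_0^\infty ds\,\|b_s\|_\infty\le CN\eps, \qquad
\|b_s\|_2+\|b_s\|_5\le CN\eps\,s^{-1/2}. \]
\end{lemma}

By \eqref{eq:dG}, \eqref{eq:V} and the lemma,
$\|B_y\|\le\frac2\pi\int_0^\infty ds\,b_s(y)\le CN\eps$ for all $y$. With
\eqref{eq:count} we obtain
\begin{equation}\label{eq:I}
|\mathrm{I}|+|\mathrm{II}|\le CN\eps\,n .
\end{equation}

In $\mathrm{III}$ we insert the second formula in \eqref{eq:V}. By
\eqref{eq:PQ}, H\"older's inequality, \eqref{eq:rho} and \eqref{eq:count}, the
contribution of $W_s$ is bounded by
\[ \int dy\,\|a(u_y)\psi\|\,b_s(y)\,\rho(y)^{1/2}
\le\sqrt n\,\|b_s\|_5\,\|\rho\|_{5/3}^{1/2}\le CN\eps\sqrt{Nn/s}\,. \]
For the convolution, we write
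$(W_\kappa*W_\kappa)(x_i-x_j)=\int dy\,W_\kappa(x_i-y)W_\kappa(x_j-y)$. Since
$(uW_{\kappa,y}\,\omega)^2=0$, the sum over $i\ne j$ is a full square, and the
contribution of $W_\kappa*W_\kappa$ is bounded by
\[ \left|\int dy\,\langle\psi,d\Gamma(uW_{\kappa,y}\,\omega)^2\psi\rangle\right|
\le\|b_\kappa\|_2^2\le\frac{C(N\eps)^2}\kappa . \]
Integrating over $s\in(0,2\kappa)$ and choosing $\kappa=\eps^{1/2}$, we arrive at
\begin{equation}\label{eq:III}
|\mathrm{III}|\le CN\eps\left[\sqrt{\kappa Nn}+N\eps/\kappa\right]
\le CN\eps\left[n+N^{5/6}\right].
\end{equation}
By \eqref{eq:dn}, \eqref{eq:I} and \eqref{eq:III}, we have
$|\dot n|\le C[n+N^{5/6}]$ on $[0;T]$. Proposition \ref{prop:n} now follows from
Gronwall's lemma.

\begin{proof}[Proof of Lemma \ref{lm:b}]
Let $K_i=[x_i,\omega]$ and $\sigma=\sum_i\rho_{|K_i|}$, so that
$\|\sigma\|_r\le CN\eps$ for $1\le r\le p$. We have
$uW_{s,y}\,\omega=u[W_{s,y},\omega]$ and, by the resolvent identity,
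\[ [W_{s,y},\omega]
=-\sum_{i=1}^3W_{s,y}\big[(x-y)_iK_i+K_i\,(x-y)_i\big]W_{s,y}. \]
As $K_i$ is anti self-adjoint, $K_i=|K_i|^{1/2}S_i|K_i|^{1/2}$ with
$\|S_i\|\le1$. For bounded functions $F$ and $G$, it follows that
\[ \|FK_iG\|_\tr^2\le\big\|F|K_i|^{1/2}\big\|_\HS^2\,\big\||K_i|^{1/2}G\big\|_\HS^2
=\int|F|^2\rho_{|K_i|}\int|G|^2\rho_{|K_i|}. \]
Using $|x|W_s(x)\le|x|^{-1}$, we conclude that
\[ b_s^2\le4\,(|\cdot|^{-2}*\sigma)\,(W_s^2*\sigma)\le CN\eps\;W_s^2*\sigma . \]
In the last step we used $|\cdot|^{-2}\in L^{p/(p-1)}+L^\infty$, which holds
because $p>3$. By scaling, $\|W_s^2\|_r=C_r\,s^{3/r-4}$ for $1\le r\le\infty$.
Young's inequality therefore gives
\[ \|b_s^2\|_1+\|b_s^2\|_{5/2}\le C(N\eps)^2s^{-1}, \qquad
\|b_s^2\|_\infty\le C(N\eps)^2\min\{s^{-1-3/p},s^{-4}\}. \]
The square root of the last bound is integrable in $s$, again because $p>3$.
\end{proof}

\appendix

\section{Sharpness of the Trace Norm Bound}

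Here we prove Proposition \ref{prop:sharp}. We superpose two Slater determinants
whose reduced densities have off-diagonal parts of size $N^{(1+\alpha)/2}$ and
of opposite sign. In one of them, $N^\alpha$ displaced particles create a
potential that reverses the sign after a short time. The off-diagonal parts then
add up instead of cancelling.

\medskip
\noindent{\it Step 1: reduction to two clusters.}
Call $A$ and $B$ the two components of
$\mathfrak h=L^2(\bR^3)\oplus L^2(\bR^3)$. On the fermionic Fock space over
$\mathfrak h$, let $\cH=\cH_A+\cH_B$, where $\cH_A$ and $\cH_B$ act as in
\eqref{eq:H}, with coupling $1/N$, on the particles of the respective component.
They commute with each other and with the particle numbers $\cN_A$, $\cN_B$. We
write $\Psi_t=e^{-i\cH t/\eps}\Psi$ and denote reduced densities by
$\gamma_{\Psi_t}$.

Fix $N$ and a normalized $N$-particle vector $\Psi$ of finite energy. Put
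$\iota_z(f,g)=f+g(\cdot-z)$ and $I_z=\iota_z^{\otimes N}$. The operator
$H_NI_z-I_z\cH$ contains only the interactions $V(x_i-x_j\pm z)$ between the
clusters. By Hardy's inequality and density, these are uniformly bounded from
$H^1$ to $L^2$ and tend to zero strongly as $|z|\to\infty$. Duhamel's formula
gives $\|e^{-iH_Nt/\eps}I_z\Psi-I_z\Psi_t\|\to0$. Moreover
$\|\iota_z\|\le\sqrt2$, and $\iota_z$ is isometric on pairs supported in a given
ball once $|z|$ is large. Approximating by compactly supported functions, we see
that for $\psi_N=I_z\Psi/\|I_z\Psi\|$ and each fixed $t$,
\[ \lim_{|z|\to\infty}\tr\,|\gamma_{N,t}-\omega_{N,t}|
=\tr\,|\gamma_{\Psi_t}-\omega_{N,t}\oplus0| . \]
It is thus enough to construct the example in the two-cluster model.

\medskip
\noindent{\it Step 2: the initial state.}
Let $R\ge1$ be a large constant and set
\[ M=\lceil N^\alpha\rceil,\quad L=N-M,\quad
\sin\theta=\frac1R\sqrt{\frac MN},\quad
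\ell=\frac{\pi R\eps N}M,\quad t_N=\ell^2 , \]
with $0<\theta<\pi/2$. As $N\to\infty$, we have $\theta\to0$, $\ell\to0$ and,
since $\alpha>5/6$, also $t_N/\eps\to0$. Below, $C$ does not depend on $R$, and
$N$ is large depending on $R$.

In component $A$, let $f_1,\dots,f_N$ be an orthonormal basis of the range of
$\omega_N$. Choose a normalized Schwartz function $g$ with Fourier support in
$|k|<1/2$, and distinct $k_1,\dots,k_N\in\mathbb Z^3$ with $|k_j|\le CN^{1/3}$.
In component $B$, define
\[ g_j(x)=\ell^{-3/2}e^{ik_j\cdot x/\ell}\,g\big((x-z_j)/\ell\big),\qquad
z_j=\begin{cases}(R\ell,0,0)&j\le L,\\0&j>L.\end{cases} \]
These functions have disjoint Fourier supports, so they are orthonormal. Let
$\Psi^\pm$ be the Slater determinant whose first $L$ orbitals are
$\cos\theta\,f_j\pm\sin\theta\,g_j$, and whose orbitals with $j>L$ are $g_j$ for
$\Psi^+$ and $f_j$ for $\Psi^-$. Set
$\overline\gamma_t=(\gamma_{\Psi_t^+}+\gamma_{\Psi_t^-})/2$. Then
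\[ \tr\,|\overline\gamma_0-\omega_N\oplus0|=2L\sin^2\theta+M\le3M . \]
The $M\ge2$ orbitals $g_j$ with $j>L$ are all occupied in $\Psi^+$ and all empty
in $\Psi^-$. Hence both vectors $(\Psi^+\pm\Psi^-)/\sqrt2$ are normalized and
have reduced density $\overline\gamma_0$. At time $t$, the average of their
reduced densities is $\overline\gamma_t$. One of them is therefore the required
example, provided that
$\tr\,|\overline\gamma_{t_N}-\omega_{N,t_N}\oplus0|\ge c\sqrt{NM}$.

For one-particle functions we write $\varphi_t=e^{i\eps t\Delta}\varphi$. Testing
with $\sum_{j\le L}|f_{j,t}\rangle\langle g_{j,t}|$, which has norm one, we see
that it suffices to prove
\begin{equation}\label{eq:goal}
\mathrm{Re}\sum_{j\le L}\langle a(f_{j,t})\Psi_t,a(g_{j,t})\Psi_t\rangle
\le-c\sqrt{NM}
\end{equation}
at $t=t_N$, for both $\Psi=\Psi^+$ and $\Psi=\Psi^-$.

\medskip
\noindent{\it Step 3: a priori bounds.}
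Let $\Psi=\Psi^\pm$ and $j\le L$. The vectors $\Psi$, $a(f_j)\Psi/\cos\theta$
and $a^*(f_j)\Psi/\sin\theta$ are normalized Slater determinants; let $\Theta$
be any of them. The $A$-block of $\gamma_\Theta$ is at most $\omega_N$. The
$B$-block equals $\sum_k\lambda_k|g_k\rangle\langle g_k|$, with
$\sum_{k\le L}\lambda_k\le2M/R^2$ and $\sum_{k>L}\lambda_k\le M$. Dropping the
exchange energy, we find $\langle\Theta,\cH_A\Theta\rangle\le CN$, as in the
proof of \eqref{eq:rho}, and $\langle\Theta,\cH_B\Theta\rangle\le CM\ell^{-2}$.
These energies are conserved and dominate the kinetic energies. The position
densities of $\Theta_t$ in the two clusters thus satisfy, for $0\le t\le\ell^2$,
\begin{equation}\label{eq:AB}
\|\rho^A_{\Theta_t}\|_1+\|\rho^A_{\Theta_t}\|_{5/3}\le CN,\qquad
\int dy\left(1+\frac{|y|^2}{\ell^2}\right)\rho^B_{\Theta_t}(y)\le CM .
\end{equation}
The first bound follows from \eqref{eq:LT}. The second holds at $t=0$, and it
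propagates because the time derivative of $(\int|y|^2\rho^B_{\Theta_t})^{1/2}$
is at most $2\langle\Theta,\cH_B\Theta\rangle^{1/2}$.

Now let $\varphi\in H^1$ belong to the component $\sharp\in\{A,B\}$, and let
$G(t)=\langle\Phi_t,a(\varphi_t)\Xi_t\rangle$ for vectors $\Phi,\Xi$ of finite
energy. With $a_y$ annihilating a particle of that component at $y$,
\[ i\eps\,\dot G=\frac1N\int dy\,
\langle a_y\Phi_t,a_y\,a(V_y\varphi_t)\Xi_t\rangle . \]
Subtracting a real constant $v$ from $V_y$ and setting
$w(y)=\|(V_y-v)\varphi_t\|_2$, we get
\begin{equation}\label{eq:G}
\left|i\eps\,\dot G
-\frac vN\langle\cN_\sharp\Phi_t,a(\varphi_t)\Xi_t\rangle\right|
\le\frac1N\left(\int w\,\rho^\sharp_{\Phi_t}\right)^{1/2}
\left(\int w\,\rho^\sharp_{\Xi_t}\right)^{1/2}.
\end{equation}

\medskip
\noindent{\it Step 4: cluster $A$.}
Apply \eqref{eq:G} with $\varphi=f_j$, $\Phi=a(f_j)\Psi$, $\Xi=\Psi$ and $v=0$.
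By Young's inequality, $w^2=|\cdot|^{-2}*|f_{j,t}|^2$ is bounded in
$L^{5/4}+L^\infty$, so $w$ is bounded in $L^{5/2}+L^\infty$. Hence \eqref{eq:AB}
gives $|\dot G|\le C/\eps$. Since $G(0)=\cos^2\theta$, we obtain at $t=t_N$,
uniformly in $j$,
\begin{equation}\label{eq:A}
\|a(f_{j,t})\Psi_t-(a(f_j)\Psi)_t\|^2\le2-2\,\mathrm{Re}\,G(t)
\le2\sin^2\theta+Ct_N/\eps=o(1).
\end{equation}

\medskip
\noindent{\it Step 5: cluster $B$.}
Apply \eqref{eq:G} with $\varphi=g_j$, $\Phi=\Psi$, $\Xi=a^*(f_j)\Psi$ and
$v=1/(R\ell)$. Since $\eps|k_j|\le C$, Galilean covariance gives
$|g_{j,t}(x)|\le C\ell^{-3/2}(1+|x-z_j|/\ell)^{-4}$ for $0\le t\le\ell^2$. With
$d=|x-y|$, we have
\[ \frac1d-v=v^2(R\ell-d)+v^2\,\frac{(R\ell-d)^2}d,\qquad
|R\ell-d|\le|x-z_j|+|y| . \]
It follows that $w(y)\le CR^{-2}\ell^{-1}(1+|y|^2/\ell^2)$. By \eqref{eq:AB},
the right side of \eqref{eq:G} is at most $CM\sin\theta/(NR^2\ell)$.

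Put $m_+=1$ and $m_-=0$. In the state $\Psi^\pm$, the observable $\cN_B-m_\pm M$
is binomially distributed with mean at most $M/R^2$, so
$\|(\cN_B-m_\pm M)\Psi_t^\pm\|\le CM/R^2$. As $vM/(N\eps)=\pi/t_N$, we conclude
that
\[ \left|i\dot G-\frac{\pi m_\pm}{t_N}\,G\right|\le\frac{C\sin\theta}{R\,t_N},
\qquad G(0)=\mp\sin\theta\cos\theta . \]
Integrating, we find for both signs
\begin{equation}\label{eq:B}
|G(t_N)-\sin\theta\cos\theta|\le CR^{-1}\sin\theta .
\end{equation}

The operator $e^{i\cH t/\eps}a(g_{j,t})e^{-i\cH t/\eps}$ does not involve
$\cH_A$, so it anticommutes with $a^*(f_j)$. Therefore
$\langle(a(f_j)\Psi)_t,a(g_{j,t})\Psi_t\rangle=-G(t)$. Also,
$\sum_j\|a(g_{j,t})\Psi_t\|\le\langle\Psi,N\cN_B\Psi\rangle^{1/2}\le C\sqrt{NM}$.
By \eqref{eq:A} and \eqref{eq:B}, the left side of \eqref{eq:goal} is at most
\[ -L\sin\theta\left(\cos\theta-\frac CR\right)+o(\sqrt{NM})
=-\frac{\sqrt{NM}}R\left(1-\frac CR+o(1)\right). \]
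Fixing $R$ large enough proves \eqref{eq:goal}, and with it
Proposition \ref{prop:sharp}. \qed

\end{document}
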